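\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modn}{mod}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\ind}{\mathbb{R}ind}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Dyck}{\mathrm{Dyck}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pm}{P_{\min}}
\numberwithin{equation}{section}

\begin{document}
\title[Higher representation finite algebras from Grassmannians]{Higher representation finite algebras from Grassmannians and their triality}
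\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To positive integers $a,b,c$ we attach a finite dimensional algebra $K(a,b;c)$, obtained from the Grassmannian $\mathrm{Gr}(a,a+b)$ by passing to the Verlinde category of level $c$. We show that it is twisted $\frac{abc}{a+b+c}$-Calabi-Yau and that its derived category is invariant under all permutations of $a,b,c$. Under a condition which holds whenever $\gcd(a,b)=1$, it is derived equivalent to an $ab$-representation finite algebra. For pairwise coprime $a,b,c$, one derived category therefore has models which are $ab$-, $bc$- and $ca$-representation finite. The algebras can also be formed with coefficients in a module category over the Verlinde category, and for $a=b=1$ this produces all Dynkin diagrams of type $ADE$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander-Reiten theory \cite{Iya07,Iya11}, the role of Dynkin quivers is played by the $d$-representation finite algebras, that is, the algebras of global dimension at most $d$ with a $d$-cluster tilting module. They are twisted fractionally Calabi-Yau \cite{HI11a}, and their higher preprojective algebras are self-injective \cite{IO13}. No classification is known for $d\geq 2$, and finding them is a basic problem of the subject. The main sources are the algebras of type $\mathbb{A}$ \cite{Iya11,IO11}, tensor products \cite{HI11a}, quivers with potential for $d=2$ \cite{HI11b}, Nakayama algebras \cite{Vas19} and replicated algebras \cite{Xin25,CIM26}.

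The higher Auslander algebra $A_{n+1}^d$ of type $\mathbb{A}$ is $d$-representation finite, and it is derived equivalent to the $n$-representation finite algebra $A_{d+1}^n$, see \cite{DJL21}. Xing \cite{Xin25} discovered a third model of the same derived category when $\gcd(n,d)=1$. It is a replicated algebra built on rational Dyck paths, and it is $nd$-representation finite. The numbers $d$, $n$ and $nd$ are the pairwise products of the triple $(n,d,1)$, and the Calabi-Yau dimension $\frac{nd}{n+d+1}$ is the product of this triple divided by its sum. In this paper we show that the same pattern exists for arbitrary triples, and we explain where it comes from.

Let $a,b,c\geq 1$. Let $\Ver_{a+b}$ be the Verlinde category of $GL_{a+b}$ at level $c$, a semisimple monoidal category whose simple objects $L(\lambda)$ are indexed by the dominant weights with $\lambda_1-\lambda_{a+b}\leq c$. Let $\N$ be a graded semisimple module category over it (Definition \ref{def_coeff}). We construct an algebra $K(a,b;\N)$. Its vertices are the pairs $(\alpha,X)$, where $\alpha$ is a partition with at most $a$ rows and $b$ columns and $X\in\N$ is simple of degree $-|\alpha|$. The space of morphisms from $(\alpha,X)$ to $(\beta,Y)$ has dimension
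\begin{equation}\label{eq_cartan}
\sum_{\gamma} c_{\alpha\gamma}^{\beta}\,\dim\Hom_{\N}(X,L(\gamma)\otimes Y),
\end{equation}
where $\gamma$ runs over the partitions with at most $a$ rows and $c$ columns and $c_{\alpha\gamma}^\beta$ is the Littlewood-Richardson coefficient. Informally, it is Kapranov's tilting algebra of $\mathrm{Gr}(a,a+b)$ with the representations of $GL_{a+b}$ replaced by their images in the Verlinde category.

\begin{Thm}[Theorem \ref{thm_main}]\label{thm_intro_main}
The following statements hold.
\begin{itemize}
\item[(i)] $K(a,b;\N)$ has an acyclic quiver and global dimension at most $ab$, and it is twisted $\frac{abc}{a+b+c}$-Calabi-Yau.
\item[(ii)] Assume that
\begin{equation}\label{eq_cond}
\gcd\Big(a,\frac{a+b}{\gcd(a+b,c)}\Big)=1.
\end{equation}
Then $K(a,b;\N)$ is derived equivalent to an $ab$-representation finite algebra $B(a,b;\N)$ of global dimension $ab$. The module $B\oplus DB$ over $B=B(a,b;\N)$ is $ab$-cluster tilting if and only if $c\leq a+b$.
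\end{itemize}
\end{Thm}

Condition \eqref{eq_cond} holds if $\gcd(a,b)=1$ or if $a+b$ divides $c$. So every Grassmannian yields infinitely many higher representation finite algebras, and we describe their cluster tilting modules explicitly. For $a=b=1$, the $ADE$ classification of module categories \cite{KO02,Ost03} gives back Gabriel's list (Example \ref{eg_dynkin}).

We write $K(a,b;c)$ and $B(a,b;c)$ when $\N=\Ver_{a+b}$. The two parameters $a,b$ of the Grassmannian and the level $c$ enter the definition in quite different ways, but the derived category does not distinguish them.

\begin{Thm}[Theorem \ref{thm_triality}]\label{thm_intro_triality}
The derived equivalence class of $K(a,b;c)$ is invariant under all permutations of $a,b,c$.
\end{Thm}

\begin{Cor}[Corollary \ref{cor_three}]
Let $a,b,c$ be pairwise coprime. Then $B(a,b;c)$, $B(b,c;a)$ and $B(c,a;b)$ are derived equivalent algebras with $\frac{(a+b+c-1)!}{a!\,b!\,c!}$ simple modules. They are $ab$-, $bc$- and $ca$-representation finite, respectively.
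\end{Cor}

For $c=1$, the algebra $K(a,b;1)$ has the Cartan matrix of $A_{a+1}^b$, and $B(a,b;1)$ is the $(a+b)$-replicated algebra of its corner on the rational Dyck paths (Example \ref{eg_level_one}). This is the shape of Xing's theorem, which has been generalized in another direction by Pan \cite{Pan26}. For $a=1$, closely related symmetric algebras in Verlinde categories were studied by Cooper \cite{Coo07} and by Evans and Pugh \cite{EP12}. To our knowledge the algebras with $a,b,c\geq 2$ are new, and so is Theorem \ref{thm_intro_triality}.

The proofs use a reduction of the derived category of homogeneous vector bundles on a quantum flag variety. It obeys a Borel-Weil-Bott theorem for the affine Weyl group, which for dominant weights goes back to Gruber's work on minimal tilting complexes \cite{Gru}. For the Grassmannian, this theorem identifies the twist by $\mathcal{O}(a+b+c)$ with the shift $[ab]$, up to the action of an object of the Verlinde category. Our tilting objects interpolate between the exceptional collections of Kapranov \cite{Kap84} and Fonarev \cite{Fon13}, and we use a version of Fonarev's staircase complexes. The triality comes from the two projections of a two-step flag variety to Grassmannians. It was suggested by the permutation symmetry of the coset models of Kazama and Suzuki \cite{KS89}, whose central charge is $\frac{3abc}{a+b+c}$, but we use no conformal field theory.

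We work over $\mathbb{C}$. We do not determine the twist in the Calabi-Yau property, and we do not know whether \eqref{eq_cond} is necessary.

\section{Preliminaries}

\subsection{Conventions and notations}
Put $k=\mathbb{C}$ and $D=\Hom_k(-,k)$. Algebras are finite dimensional and modules over them are right modules. Intervals such as $[s,t)$ consist of integers. A set of objects \emph{generates} a triangulated category if no proper thick subcategory contains it.

Our triangulated categories are idempotent complete and come with dg enhancements. Monoidal structures, module categories and relative tensor products are understood in the symmetric monoidal $\infty$-category of dg categories up to Morita equivalence \cite{Toe07}, \cite[Chapter 1]{GR17}. A generator $T$ with $\Hom(T,T[i])=0$ for $i\neq0$ is a \emph{tilting object}. If $\End(T)$ is finite dimensional of finite global dimension, then the category is equivalent to $\D^b(\End(T))$ \cite{Kel94}.

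\subsection{$d$-representation finite algebras}
For an algebra $A$ of finite global dimension, let $\nu$ be the Nakayama functor of $\D^b(A)$, which is a Serre functor. Put $\nu_d=\nu[-d]$ and $\U_d(A)=\add\{\nu_d^jA\mid j\in\Z\}$. The algebra is twisted $\frac{m}{\ell}$-Calabi-Yau if and only if $\nu^\ell A\cong A[m]$ \cite[Proposition 4.3]{HI11a}.

\begin{Thm}[\cite{Iya11}, {\cite[Theorem 3.1]{IO13}}]\label{thm_criterion}
Assume $\gldim A\leq d$. Then $A$ is $d$-representation finite if and only if for each indecomposable projective module $M$ there is $j\geq0$ such that $\nu_d^{-j}M$ is an injective module. In this case $\U_d(A)$ is a $d\Z$-cluster tilting subcategory of $\D^b(A)$, and $\U_d(A)\cap\modn A$ is the unique $d$-cluster tilting subcategory of $\modn A$.
\end{Thm}

Following \cite{Xin25}, such an algebra is \emph{$2$-subhomogeneous} if $A\oplus DA$ is $d$-cluster tilting.

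\subsection{Quantum general linear groups}
Fix an integer $p\geq2$, not necessarily prime, and put $q=\exp(\pi\sqrt{-1}/p)$. For $1\leq n\leq p$, let $G=G_n$ be the quantum $GL_n$ at $q$. Thus $\Rep G$ is the category of finite dimensional type one modules, with weights in $\Z^n$, over Lusztig's divided power form of $U_q(\mathfrak{gl}_n)$.

A composition $(a_1,\dots,a_r)$ of $n$ defines a block lower triangular parabolic subgroup $P=P_{a_1,\dots,a_r}$ with Levi factor $G_{a_1}\times\dots\times G_{a_r}$. We regard modules over the Levi factor, or over one of its factors, as $P$-modules by inflation. The Borel subgroup is denoted by $\Pm$ and its simple modules by $k_\lambda$. The category $\D^b(P)=\D^b(\Rep P)$ is rigid monoidal. We choose the dual $E^\vee$ so that $E^\vee\otimes-$ is right adjoint to $E\otimes-$. This category is the direct sum of its parts of degree $m\in\Z$, where a weight $\lambda$ has degree $|\lambda|=\sum\lambda_i$.

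For dominant $\lambda$, we have the induced module $\nabla(\lambda)$, the Weyl module $\Delta(\lambda)$, the simple module $L(\lambda)$ and the indecomposable tilting module $T(\lambda)$. The first two have the classical characters. We write $V$ for the natural module and $\det=\Lambda^nV$.

Two weights $\lambda,\mu\in\Z^n$ are \emph{linked} if $|\lambda|=|\mu|$ and the multisets of residues of $\lambda_i-i$ and of $\mu_i-i$ modulo $p$ agree. We call $\lambda$ \emph{regular} if these residues are distinct, and \emph{singular} otherwise. A regular weight $\lambda$ is linked to a unique element $\bar\lambda$ of
\[
C_n=\{\mu\text{ dominant}\mid \mu_1-\mu_n\leq p-n\},
\]
and we put
\[
\ell(\lambda)=\sum_{i<j}\Big\lfloor\frac{\lambda_i-\lambda_j+j-i}{p}\Big\rfloor .
\]

We use the following standard facts \cite{APW91,And03,Don96,Don98}, see also \cite[II.H]{Jan03}.

\begin{itemize}
\item[(G1)] For parabolic subgroups $P\subset Q$, the restriction $\D^b(Q)\to\D^b(P)$ has a right adjoint $\ind_P^Q$. Induction is transitive and satisfies $\ind(E\otimes M)\cong\ind(E)\otimes M$ for $M\in\D^b(Q)$. It commutes with inflation in the following sense. Let $G'$ be a product of some of the factors of the Levi factor of $Q$, let $P'\subset G'$ be parabolic and let $P\subset Q$ be its preimage. Then the canonical map $\ind_{P'}^{G'}E\to\ind_P^QE$ is an isomorphism for $E\in\D^b(P')$.
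\item[(G2)] (Kempf vanishing and Serre duality.) If $\lambda$ is dominant, then $\ind_{\Pm}^Gk_\lambda=\nabla(\lambda)$ and $\ind_{\Pm}^Gk_{w_0\cdot\lambda}=\Delta(\lambda)[-\binom n2]$. Here $w_0\cdot\lambda$ is the dot action of the longest permutation.
\item[(G3)] (Linkage.) $\Rep G$ is a direct sum of subcategories indexed by linkage classes, and the cohomology of $\ind_{\Pm}^Gk_\lambda$ lies in the summand of $\lambda$.
\end{itemize}

\subsection{Tilting modules and Verlinde categories}
Let $\Tilt G$ be the category of tilting modules, that is, of modules having both a $\nabla$-filtration and a $\Delta$-filtration. A tilting module is \emph{negligible} if it has no summand $T(\lambda)$ with $\lambda\in C_n$. We need two more facts \cite{And92,AP95,Don98}.

\begin{itemize}
\item[(G4)] $\Tilt G$ is closed under tensor products and duals. Each of its indecomposable objects is a summand of a tensor product of modules $\Lambda^jV$ and $\det^{-1}$. The functor $\mathcal{K}^b(\Tilt G)\to\D^b(G)$ is a monoidal equivalence.
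\item[(G5)] For $\lambda\in C_n$ we have $T(\lambda)=\nabla(\lambda)=L(\lambda)$. The negligible modules form a tensor ideal. The quotient $\Ver_n$ of $\Tilt G$ by the morphisms factoring through them is semisimple, with simple objects $L(\lambda)$ for $\lambda\in C_n$.
\end{itemize}

We call $\Ver_n$ the \emph{Verlinde category} of level $p-n$. Applying the quotient functor to complexes of tilting modules gives a monoidal dg functor
\[
\Psi:\D^b(G)\simeq\mathcal{K}^b(\Tilt G)\longrightarrow\D^b(\Ver_n).
\]
All these notions extend factor by factor to a Levi factor $H$, and we mark them with a subscript $H$.

\section{Verlinde reduction}

\subsection{Definitions and properties}

\begin{Def}\label{def_coeff}
A \emph{graded module category} over $\Ver_n$ is a nonzero Hom-finite semisimple $k$-linear category $\N=\bigoplus_{m\in\Z}\N_m$ with a left action of $\Ver_n$, such that $L(\lambda)\otimes\N_m\subset\N_{m+|\lambda|}$ and each $\N_m$ has finitely many simple objects.
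\end{Def}

The basic example is $\Ver_n$ itself. If $n<p$, then every $\N_m$ is nonzero, since the unit object is a summand of $V^\vee\otimes V$ and of $V\otimes V^\vee$ in $\Ver_n$. Through $\Psi$, the category $\D^b(\N)$ is a left module over $\D^b(G)$.

\begin{Def}
The \emph{Verlinde reduction} of a parabolic subgroup $P\subset G$ with coefficients in $\N$ is
\[
\D(P,\N)=\D^b(P)\otimes_{\D^b(G)}\D^b(\N).
\]
We write $E\boxtimes X$ for the image of $(E,X)$, and we put $\Gamma=\Psi\circ\ind_P^G$.
\end{Def}

So $(E\otimes M)\boxtimes X\cong E\boxtimes(\Psi(M)\otimes X)$ for $M\in\D^b(G)$, and $\D^b(P)$ acts on $\D(P,\N)$ from the left. Morphisms are computed by the following lemma.

\begin{Lem}\label{lem_basechange}
Let $\mathcal{C}$ be a left $\D^b(G)$-module. The category $\D^b(P)\otimes_{\D^b(G)}\mathcal{C}$ is generated by the objects $E\boxtimes X$, and
\[
\RHom(E\boxtimes X,F\boxtimes Y)\cong\RHom_{\mathcal{C}}\big(X,\ind_P^G(E^\vee\otimes F)\otimes Y\big).
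\]
\end{Lem}
\begin{proof}
Generation holds for every relative tensor product. The functor $E\otimes-:\D^b(G)\to\D^b(P)$ is a functor of right $\D^b(G)$-modules, with right adjoint $\ind_P^G(E^\vee\otimes-)$. Since $\D^b(G)$ is rigid, this is an adjunction of module functors \cite[Chapter 1, Section 9.3]{GR17}. Applying $-\otimes_{\D^b(G)}\mathcal{C}$ gives an adjunction whose left adjoint is $X\mapsto E\boxtimes X$ and whose right adjoint sends $F\boxtimes Y$ to $\ind_P^G(E^\vee\otimes F)\otimes Y$.
\end{proof}

In particular,
\begin{equation}\label{eq_hom}
\RHom_{\D(P,\N)}(E\boxtimes X,F\boxtimes Y)\cong\RHom_{\N}(X,\Gamma(E^\vee\otimes F)\otimes Y).
\end{equation}
Hence $\D(P,\N)$ is the direct sum of the orthogonal subcategories $\D(P,\N)_m$ generated by the objects $E\boxtimes X$ with $\deg E+\deg X=m$.

\subsection{A Borel-Weil-Bott theorem}
Write $\Gamma(\lambda)=\Psi\ind_{\Pm}^Gk_\lambda$.

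\begin{Thm}\label{thm_bwb}
If $\lambda$ is singular, then $\Gamma(\lambda)=0$. If $\lambda$ is regular, then $\Gamma(\lambda)\cong L(\bar\lambda)[\ell(\lambda)]$.
\end{Thm}
\begin{proof}
By (G3), $\ind k_\lambda$ is isomorphic to a complex of tilting modules in the linkage class of $\lambda$. So $\Gamma(\lambda)$ vanishes if $\lambda$ is singular, and is a sum of shifts of $L(\bar\lambda)$ otherwise. For $\lambda\in C_n$ the claim is (G2).

The hyperplanes $\lambda_i-\lambda_j+j-i\in p\Z$ cut out alcoves, each of which contains exactly one weight of a given regular linkage class. It suffices to show $\Gamma(\lambda)\cong\Gamma(\lambda')[1]$ when $\lambda,\lambda'$ are linked weights in adjacent alcoves with $\ell(\lambda)=\ell(\lambda')+1$. In this situation $\lambda'=\lambda-r(\varepsilon_i-\varepsilon_j)$ with $i<j$ and $0<r<p$. Moreover $\lambda_j-j\equiv s$ and $\lambda_i-i\equiv s+r$ for some $s$, and none of $s+1,\dots,s+r-1$ occurs among the residues of $\lambda$.

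The weight $\mu=\lambda-r\varepsilon_i$ is singular, so $\Gamma(k_\mu\otimes S^rV)=\Gamma(\mu)\otimes\Psi(S^rV)=0$, where $S^rV=\nabla(r\varepsilon_1)$. The module $k_\mu\otimes S^rV$ is filtered by the $k_{\mu+\eta}$ with $\eta\in\Z_{\geq0}^n$ and $|\eta|=r$, each occurring once, with lower weights as submodules.

We determine when $\mu+\eta$ is linked to $\lambda$. View $\eta$ as a sequence of $r$ unit steps, and let $f(t)$ be the number of steps moving a residue from $t$ to $t+1$. In total, the multiplicity of $s$ must drop by one and that of $s+r$ must rise by one. So $f$ is the indicator function of $\{s,\dots,s+r-1\}$ plus a constant, and the constant is zero because $\sum f(t)=r$. Only the entries $i$ and $j$ of $\mu$ have residues in this set, and exactly one of them leaves $s$. Hence $\mu+\eta$ is $\lambda$ or $\lambda'$.

Taking $L(\bar\lambda)$-isotypic parts, we obtain a triangle $\Gamma(\lambda')\to0\to\Gamma(\lambda)\to\Gamma(\lambda')[1]$.
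\end{proof}

Next we show that the reduction also kills the negligible modules of the Levi factor $H$ of $P$.

\begin{Prop}\label{prop_levi}
Let $X\in\N$. The following statements hold.
\begin{itemize}
\item[(i)] If $T$ is a negligible tilting $H$-module, then $\Gamma(T)=0$ and $T\boxtimes X=0$.
\item[(ii)] The object $(\ind_{\Pm}^Pk_\lambda)\boxtimes X$ is zero if $\lambda$ is singular for $H$. Otherwise it is a shift of $L_H(\mu)\boxtimes X$, where $\mu\in C_H$ is $H$-linked to $\lambda$.
\end{itemize}
\end{Prop}
\begin{proof}
(i) Let $T=T_H(\lambda)$. It is filtered by modules $\nabla_H(\mu)$, and also by modules $\Delta_H(\mu)$, where $\mu$ is $H$-dominant and $H$-linked to $\lambda$. By (G1) and (G2),
\[
\Gamma(\nabla_H(\mu))=\Gamma(\mu),\qquad\Gamma(\Delta_H(\mu))=\Gamma(w_H\cdot\mu)[l],
\]
where $w_H$ is the longest element of the Weyl group of $H$ and $l$ is its length. If $\lambda$ is singular for $G$, all these objects vanish. So assume that $\lambda$ is regular.

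Write $\ell=\ell_H+\ell'$, where $\ell'$ is the sum over the pairs $i<j$ lying in different blocks. The number $\ell'$ depends only on the sum and the residues of each block, so it is constant on the $H$-linkage class of $\lambda$. Also $\ell_H(w_H\cdot\mu)=-\ell_H(\mu)-l$. Theorem \ref{thm_bwb} gives
\[
\Gamma(\nabla_H(\mu))=L(\bar\lambda)[\ell'+\ell_H(\mu)],\qquad\Gamma(\Delta_H(\mu))=L(\bar\lambda)[\ell'-\ell_H(\mu)].
\]
Since $\ell_H(\mu)\geq0$, the two filtrations show that $\Gamma(T)$ is concentrated in degree $-\ell'$. Its length is therefore $\sum_\mu(-1)^{\ell_H(\mu)}(T:\nabla_H(\mu))$. By Theorem \ref{thm_bwb} for the factors of $H$, this number is the Euler characteristic of $\Psi_H(T)=0$. Thus $\Gamma(T)=0$.

As $T^\vee\otimes T$ is also negligible, \eqref{eq_hom} shows that $\End(T\boxtimes X)=0$.

(ii) By (G1), $\ind_{\Pm}^Pk_\lambda$ is inflated from an object of $\D^b(H)$. Represent this object by a minimal complex of tilting modules. The differentials are radical morphisms, so they vanish in $\Ver_H$. By Theorem \ref{thm_bwb} for $H$, all indecomposable summands of the terms are negligible, except for one summand $L_H(\mu)$ in the regular case. The claim follows from (i).
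\end{proof}

\subsection{Generators}
Let $P\subset G$ be a parabolic subgroup with two blocks. Denote the factors of its Levi factor by $G'$ and $G''$, in either order, and their natural modules by $V'$ and $V''$. Filtering by the degree in the first block shows that
\begin{equation}\label{eq_filt}
\Lambda^jV\text{ has a $P$-stable filtration with factors }\Lambda^iV'\otimes\Lambda^{j-i}V''\quad(0\leq i\leq j).
\end{equation}

\begin{Lem}\label{lem_generators}
Let $\mathcal{X}\subset\N$ be an additive subcategory which is stable under the action of $\Lambda^jV$ and $(\Lambda^jV)^\vee$ for $1\leq j\leq\dim V''$. Let $\mathcal{S}\subset\D(P,\N)$ be the thick subcategory generated by the objects $L_{G'}(\lambda)\boxtimes X$ with $\lambda\in C_{G'}$ and $X\in\mathcal{X}$. Then $\mathcal{S}$ is stable under the action of $\D^b(P)$.
\end{Lem}
\begin{proof}
By (G4) and Proposition \ref{prop_levi}(i), $\mathcal{S}$ contains $M\boxtimes X$ for all $M\in\Rep G'$ and $X\in\mathcal{X}$. So it is stable under $\Rep G'$. For $j\leq\dim V''$, it contains $(M\otimes\Lambda^jV)\boxtimes X$. By \eqref{eq_filt} and induction on $j$, it contains $(M\otimes\Lambda^jV'')\boxtimes X$. Since $M\otimes\Lambda^jV''\cong\Lambda^jV''\otimes M$, it is stable under $\Lambda^jV''$. The dual filtration gives stability under $(\Lambda^jV'')^\vee$. By (G4), $\mathcal{S}$ is stable under all tilting modules of the Levi factor, and these generate $\D^b(P)$.
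\end{proof}

\section{Higher representation finite algebras from Grassmannians}

\subsection{The algebras}
In this section $a,b,c\geq1$, and
\[
n=a+b,\qquad p=n+c,\qquad d=ab.
\]
We fix a graded module category $\N$ over $\Ver_n$ and put $P=P_{a,b}$ and $\D=\D(P,\N)$. The letters $X,Y$ denote simple objects of $\N$.

An $a$-element set $x=\{x_1<\dots<x_a\}\subset\Z$ is called \emph{small} if $x_a-x_1<p$. The rule
\[
\alpha(x)=(x_a-(a-1),\dots,x_2-1,x_1)
\]
is a bijection from the small sets to $C_a$. Let $E_x$ be the simple $G_a$-module $L(\alpha(x))$, viewed as a $P$-module. For $o=\{0,\dots,a-1\}$ we have $E_o=k$. Moreover $E_x\otimes E_{o+s}\cong E_{x+s}$ and $E_x^\vee\cong E_{a-1-x}$ for $s\in\Z$.

\begin{Def}\label{def_dyck}
Let $e$ be a divisor of $n$ such that $N=n/e$ is coprime to $a$. Write $[u]=\lfloor u/e\rfloor$ for $u\in\Z$. Put
\begin{align*}
\Dyck_e&=\{x\mid [x_i]-[x_1]\leq(i-1)N/a\text{ for }1\leq i\leq a\},\\
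W_e&=\{x\in\Dyck_e\mid0\leq x_1<n\}.
\end{align*}
Let $T_e\in\D_0$ be the direct sum of all $E_x\boxtimes X$ of degree $0$ with $x\in W_e$.
\end{Def}

The set $\Dyck_e$ is invariant under translation by $e$. Its elements satisfy $[x_a]-[x_1]\leq N-1$, so $x_a-x_1<n$ and they are small. For $e=n$, the set $W_n$ consists of all $a$-element subsets of $[0,n)$ and indexes Kapranov's collection. For $e=1$, the elements of $\Dyck_1$ with $x_1=0$ are the rational Dyck paths, and $W_1$ indexes Fonarev's collection.

\begin{Thm}\label{thm_main}
The following statements hold.
\begin{itemize}
\item[(i)] $T_n$ is a tilting object of $\D_0$. The algebra $K(a,b;\N)=\End(T_n)$ has an acyclic quiver, Cartan matrix \eqref{eq_cartan} and global dimension at most $d$. It is twisted $\frac{abc}{p}$-Calabi-Yau.
\item[(ii)] Let $e=\gcd(n,c)$ and assume $\gcd(a,n/e)=1$. Then $T_e$ is a tilting object of $\D_0$, and $B=B(a,b;\N)=\End(T_e)$ is $d$-representation finite of global dimension $d$.
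\item[(iii)] In the situation of \textup{(ii)}, the basic $d$-cluster tilting $B$-module is the direct sum of all $E_x\boxtimes X$ of degree $0$ with $x\in\Dyck_e$ and $0\leq x_1<p$. Such a summand is projective if and only if $x_1<n$, and injective if and only if $x_1\geq c$. In particular, $B$ is $2$-subhomogeneous if and only if $c\leq n$.
\end{itemize}
\end{Thm}

The proof occupies the rest of this section. We first give two examples.

\begin{Eg}\label{eg_dynkin}
Let $a=b=1$. For each Dynkin diagram of type $ADE$ with Coxeter number $p$, there is a module category over the Verlinde category of $SL_2$ whose simple objects are the vertices and on which $V$ acts by the adjacency matrix \cite{KO02,Ost03}. Colour the vertices by $\Z/2\Z$, and let $\N_m$ be a copy of the part of colour $m$. Then $T_2$ is the sum of the objects $E_{\{0\}}\boxtimes X$ with $X\in\N_0$ and $E_{\{1\}}\boxtimes Y$ with $Y\in\N_{-1}$. The morphisms between them are given by $\Hom(X,V\otimes Y)$. So $K(1,1;\N)$ is the path algebra of the diagram with a bipartite orientation.
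\end{Eg}

\begin{Eg}\label{eg_level_one}
Let $c=1$ and $\N=\Ver_n$. There is exactly one simple object in each degree and it is invertible, so $X$ is determined by $x$. By the Pieri rule, \eqref{eq_cartan} equals $1$ if $y_i-x_i\in\{0,1\}$ for all $i$, and $0$ otherwise. For $x,y\subset[0,n)$ this means that the complements interlace. Thus $K(a,b;1)$ has the Cartan matrix of $A_{a+1}^b$.

Now let $\gcd(a,b)=1$, so that $e=1$. Let $T'$ be the summand of $T_n$ indexed by the rational Dyck paths, and put $B_0=\End(T')$. Propositions \ref{prop_serre} and \ref{prop_period} below show that $\nu$ sends $x$ to $x+1$. Hence $T_1=\bigoplus_{j=0}^{n-1}\nu^jT'$. There are morphisms from $\nu^iT'$ to $\nu^jT'$ in this sum only for $j-i\in\{0,1\}$, and by Serre duality $B(a,b;1)$ is the replicated algebra $B_0^{(n)}$, as in \cite{Xin25}.
\end{Eg}

\subsection{Morphisms}
We call a small set $z$ \emph{allowed} if none of its elements is congruent to one of $-1,\dots,-b$ modulo $p$. In that case we put $m_i(z)=\lfloor z_i/p\rfloor$, so that
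\begin{equation}\label{eq_zi}
m_i(z)p\leq z_i\leq m_i(z)p+a+c-1.
\end{equation}

\begin{Lem}\label{lem_gamma}
If $z$ is not allowed, then $\Gamma(E_z)=0$. Otherwise $\Gamma(E_z)\cong L_z[b\sum_im_i(z)]$, where $L_z=L(\bar\lambda)$ for $\lambda=(\alpha(z),0^b)$.
\end{Lem}
\begin{proof}
We have $\Gamma(E_z)=\Gamma(\lambda)$ by (G1) and (G2). The sequence $(\lambda_i-i+a)_i$ is $(z_a,\dots,z_1,-1,\dots,-b)$. So $\lambda$ is regular exactly if $z$ is allowed. Pairs within one block contribute $0$ to $\ell(\lambda)$, and $\lfloor(z_i+j)/p\rfloor=m_i(z)$ for $1\leq j\leq b$. Now apply Theorem \ref{thm_bwb}.
\end{proof}

Let $x,y$ be small, and let $N_{xz}^y$ be the multiplicity of $E_z$ as a summand of the tilting $G_a$-module $E_x^\vee\otimes E_y$. By \eqref{eq_hom} and Proposition \ref{prop_levi}(i),
\begin{equation}\label{eq_homE}
\RHom(E_x\boxtimes X,E_y\boxtimes Y)\cong\bigoplus_{z\text{ allowed}}\Hom_\N(X,L_z\otimes Y)^{\oplus N_{xz}^y}\big[b\textstyle\sum_im_i(z)\big].
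\end{equation}

\begin{Lem}\label{lem_weyl}
Let $z$ be allowed with $N_{xz}^y\neq0$, and write $m_i=m_i(z)$. Then
\[
x_1+m_ip\leq y_i\qquad\text{and}\qquad y_1\leq x_{a+1-i}+m_ip+c\qquad(1\leq i\leq a).
\]
\end{Lem}
\begin{proof}
Let $\alpha,\beta,\gamma$ be the weights of $x,y,z$, written in increasing order. The classical character of $\gamma$ occurs in the product of those of $\alpha^*$ and $\beta$, where $\alpha_i^*=-\alpha_{a+1-i}$. Equivalently, $\beta$ occurs in the product of $\alpha$ and $\gamma$. Multiplying by a polynomial character can only increase the entries of a highest weight. Since $\alpha-\alpha_1$ and $\beta-\beta_1$ are polynomial, we get $\beta_i\geq\gamma_i+\alpha_1$ and $\gamma_i\geq\alpha_i^*+\beta_1$. That is,
\[
y_1-x_{a+1-i}+a-1\leq z_i\leq y_i-x_1.
\]
Combine this with \eqref{eq_zi}.
\end{proof}

The Dyck condition forces all the $m_i$ to agree.

\begin{Prop}\label{prop_pure}
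Let $e$ be as in Definition \ref{def_dyck}, and assume that $e$ divides $p$. Let $x,y\in\Dyck_e$, and let $z$ be allowed with $N_{xz}^y\neq0$. Then $m_1(z)=\dots=m_a(z)=m$ for an integer $m$ with
\[
mp\leq y_1-x_1\leq mp+c.
\]
In particular, the complex \eqref{eq_homE} is concentrated in degree $-d\lfloor(y_1-x_1)/p\rfloor$, and it vanishes if $-n<y_1-x_1<0$.
\end{Prop}
\begin{proof}
Suppose that $m_i<m_{i+1}=m$ for some $1\leq i<a$. Lemma \ref{lem_weyl} gives
\[
x_1+mp\leq y_{i+1},\qquad y_1+n\leq x_{a+1-i}+mp.
\]
Apply $[-]$ to both inequalities and add them. Since $e$ divides $n$ and $p$, we obtain
\[
N\leq([y_{i+1}]-[y_1])+([x_{a+1-i}]-[x_1])\leq\Big\lfloor\frac{iN}{a}\Big\rfloor+\Big\lfloor\frac{(a-i)N}{a}\Big\rfloor .
\]
The right hand side is $N-1$ because $\gcd(a,N)=1$, a contradiction. So all the $m_i$ are equal. The bounds on $y_1-x_1$ are the cases $i=1$ and $i=a$ of Lemma \ref{lem_weyl}.
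\end{proof}

For Kapranov's collection no divisibility is needed.

\begin{Lem}\label{lem_kapranov}
Let $x\in W_n$, and let $z$ be allowed with $N_{xz}^y\neq0$. If $y_1\geq0$, then all $m_i(z)\geq0$. If $y\in W_n$, then all $m_i(z)=0$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem_weyl}, $m_ip\geq y_1-x_a-c>-p$. If $y\in W_n$, then also $m_ip\leq y_a-x_1<p$.
\end{proof}

\begin{Lem}\label{lem_cartan}
Suppose that $x_a-x_1<n$ and that all $m_i(z)=0$ for every allowed $z$ with $N_{xz}^y\neq0$. Then \eqref{eq_homE} is concentrated in degree $0$, and its dimension is \eqref{eq_cartan} with $\alpha=\alpha(x)$ and $\beta=\alpha(y)$. If it is nonzero, then either $|\alpha|<|\beta|$, or $(x,X)=(y,Y)$ and the dimension is $1$.
\end{Lem}
\begin{proof}
All $m_i(z)$ vanish exactly if $\gamma=\alpha(z)$ is a partition with at most $c$ columns, and then $L_z=L(\gamma)$. By duality in $\Ver_a$, the number $N_{xz}^y$ is the multiplicity of $E_y$ in $E_x\otimes E_z$. Since $\alpha_1-\alpha_a\leq b$, all dominant weights of this product lie in $C_a$. So the multiplicity is $c_{\alpha\gamma}^\beta$. Finally, $|\beta|=|\alpha|+|\gamma|$, and $|\gamma|=0$ only for $\gamma=0$.
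\end{proof}

\subsection{Generation}
The following exchange relation is a form of the staircase complexes of \cite{Fon13}.

\begin{Lem}\label{lem_staircase}
Let $x'\subset\Z$ have $a-1$ elements, let $u_0\in\Z\setminus x'$, and let $I$ be one of the intervals $(u_0,u_0+n]$ and $[u_0-n,u_0)$. Assume that $x'\cup\{u\}$ is small for all $u\in(I\cup\{u_0\})\setminus x'$. Then $E_{x'\cup\{u_0\}}\boxtimes X$ lies in the thick subcategory generated by the objects $E_{x'\cup\{u\}}\boxtimes Y$ with $u\in I\setminus x'$ and $Y\in\N$.
\end{Lem}
\begin{proof}
Splicing the short exact sequences \eqref{eq_filt} for $P_{1,n-1}$ gives the Koszul complex. For any weight $\mu$ it yields an exact sequence of $\Pm$-modules
\[
0\to k_\mu\otimes\det\to k_{\mu+\varepsilon_1}\otimes\Lambda^{n-1}V\to\dots\to k_{\mu+(n-1)\varepsilon_1}\otimes V\to k_{\mu+n\varepsilon_1}\to0.
\]
Let $\mu(u)=(u-a+1,\alpha(x'),0^b)$. By Proposition \ref{prop_levi}(ii), the object $(\ind_{\Pm}^Pk_{\mu(u)})\boxtimes Y$ is zero if $u\in x'$, and is a shift of $E_{x'\cup\{u\}}\boxtimes Y$ if $x'\cup\{u\}$ is a small $a$-element set. Apply $(\ind_{\Pm}^P-)\boxtimes(\det^{-1}\otimes X)$ to the sequence with $\mu=\mu(u_0)$, or $(\ind_{\Pm}^P-)\boxtimes X$ to the sequence with $\mu=\mu(u_0-n)$. The claim follows from the tensor identity.
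\end{proof}

\begin{Prop}\label{prop_generation}
For $e$ as in Definition \ref{def_dyck}, the objects $E_x\boxtimes X$ with $x\in W_e$ generate $\D$. In particular, $T_e$ generates $\D_0$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem_generators} with $\mathcal{X}=\N$, the objects $E_x\boxtimes X$ with $x$ small generate $\D$.

We first treat $W_n$. If $x_a\geq n$, Lemma \ref{lem_staircase} replaces $x_a$ by elements of $[x_a-n,x_a)$. If $x_1<0$, it replaces $x_1$ by elements of $(x_1,x_1+n]$. In both cases the new sets are small, and the sum of the distances of their elements from $[0,n)$ is smaller than for $x$. By induction, $W_n$ gives generators.

Now let $e$ be arbitrary. For $x$ with $x_a-x_1<n$, put
\[
f_x(i)=[x_i]-(i-1)N/a\qquad(1\leq i\leq a).
\]
These numbers are distinct, since their fractional parts are. Let $t(x)$ be the index where $f_x$ is largest, and put $\pi(x)=x_{t(x)}$. Thus $x\in\Dyck_e$ if and only if $t(x)=1$. We claim that $E_x\boxtimes X$ lies in the subcategory generated by the objects indexed by $W_e$ whenever
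\[
x_a-x_1<n,\qquad x_1\geq0,\qquad\pi(x)<n.
\]
This covers all $x\in W_n$ and so proves the proposition.

We use descending induction on $x_1$, which is less than $n$. If $t=t(x)$ equals $1$, then $x\in W_e$. Otherwise we apply Lemma \ref{lem_staircase} to replace $x_1$ by $u\in(x_1,x_1+n]$. The new set has the form
\[
y=\{x_2<\dots<x_j<u<x_{j+1}<\dots<x_a\},\qquad1\leq j\leq a.
\]
It lies in $(x_1,x_1+n]$, so $y_1>x_1$ and $y_a-y_1<n$. It remains to show $\pi(y)\leq\pi(x)$. With $f_x(a+1)=f_x(1)$, we have
\begin{align*}
f_y(i)&=f_x(i+1)+N/a\quad(i<j),\\
f_y(j)&\leq f_x(j+1)+N/a,\\
f_y(i)&=f_x(i)\quad(i>j).
\end{align*}
If $t\leq j$, then $f_y$ is largest at $t-1$, and $\pi(y)=y_{t-1}=x_t$. If $t>j$, then $f_y(t)>f_y(i)$ for all $i>t$, and so $\pi(y)\leq y_t=x_t$.
\end{proof}

\subsection{The Nakayama functor}

\begin{Prop}\label{prop_serre}
For small $x$ there is an isomorphism, natural in $M\in\D$,
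\[
D\Hom(E_x\boxtimes X,M)\cong\Hom\big(M,E_{x-n}\boxtimes({\det}^a\otimes X)[d]\big).
\]
\end{Prop}
\begin{proof}
Let first $x=o$, and put $\Omega=E_{o-n}\boxtimes(\det^a\otimes X)[d]$. Lemma \ref{lem_gamma} gives $\Gamma(E_{o-n})=\det^{-a}[-d]$. Hence
\[
\RHom(E_o\boxtimes Y,\Omega)\cong\Hom_\N(Y,X)\cong\RHom(E_o\boxtimes Y,E_o\boxtimes X).
\]
In particular, composition defines a pairing
\[
\Hom(E_o\boxtimes X,M)\times\Hom(M,\Omega)\to\Hom(E_o\boxtimes X,\Omega)=k.
\]
It suffices to show that it is perfect for all shifts of a set of generators. By Proposition \ref{prop_generation}, twisted by $E_{o-b}$, we may take $M=E_y\boxtimes Y[i]$ with $y\subset[-b,a)$.

If $y=o$, both spaces vanish unless $Y=X$ and $i=0$, and in that case the pairing is perfect. If $y\neq o$, then $y$ meets $[-b,-1]$, and so does $-b-1-y$. Since $E_y^\vee\otimes E_{o-n}\cong E_{-b-1-y}$, both spaces vanish by Lemma \ref{lem_gamma}.

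For general $x$, adjunction gives
\[
D\Hom(E_x\boxtimes X,M)\cong D\Hom(E_o\boxtimes X,E_x^\vee\otimes M)\cong\Hom(M,E_x^{\vee\vee}\otimes\Omega),
\]
and $E_x^{\vee\vee}\cong E_x$.
\end{proof}

\begin{Prop}\label{prop_period}
For $m\in\Z$, let $J_m=L_{o+mp}\in\Ver_n$. For every small $x$,
\[
E_{x+mp}\boxtimes X\cong E_x\boxtimes(J_m\otimes X)[md].
\]
Moreover $J_n=\det^{ap}$.
\end{Prop}
\begin{proof}
Letting $E_x$ act, we reduce to $x=o$. By Lemma \ref{lem_gamma}, $\Gamma(E_{o+mp})=J_m[md]$. The counit $\ind_P^GE_{o+mp}\to E_{o+mp}$ therefore gives a morphism
\[
E_o\boxtimes(J_m\otimes X)[md]\to E_{o+mp}\boxtimes X.
\]
We test it with $\RHom(E_y\boxtimes Y,-)$ for $y\in W_n$. For $y=o$ we get an isomorphism by construction, since $\ind_P^Gk=k$. For $y\neq o$ we have $a\leq y_a<n$, so $a-1-y_a\in[-b,-1]$. Then neither $a-1-y$ nor $mp+a-1-y$ is allowed, and both sides vanish. By Proposition \ref{prop_generation}, the morphism is an isomorphism.

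Finally, the weight $((np)^a,0^b)$ is linked to $(ap,\dots,ap)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $e$ be $n$, or $\gcd(n,c)$ in the situation of (ii). In the second case $e$ divides $p$. By Lemma \ref{lem_kapranov} or Proposition \ref{prop_pure}, the hypothesis of Lemma \ref{lem_cartan} holds for all $x,y\in W_e$. So $T_e$ has no morphisms to its nonzero shifts, and $A=\End(T_e)$ is a basic algebra with acyclic quiver and Cartan matrix \eqref{eq_cartan}. By Proposition \ref{prop_generation}, $T_e$ is a tilting object, and we identify $\D_0$ with $\D^b(A)$.

Proposition \ref{prop_serre} says that
\begin{equation}\label{eq_nud}
\nu_d(E_x\boxtimes X)\cong E_{x-n}\boxtimes({\det}^a\otimes X).
\end{equation}
The global dimension of $A$ is the largest $i$ for which
\[
\Ext_A^i(DA,A)=\Hom(T_e,\nu_d^{-1}T_e[i-d])
\]
is nonzero. The summands of $\nu_d^{-1}T_e$ are indexed by $W_e+n$. By Lemma \ref{lem_kapranov} or Proposition \ref{prop_pure}, the complex $\RHom(T_e,\nu_d^{-1}T_e)$ lies in degrees $\leq0$. Hence $\gldim A\leq d$.

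By \eqref{eq_nud} and Proposition \ref{prop_period} with $m=n$, we have $\nu_d^{-p}T_e\cong T_e[nd]$. So $\nu^pT_e\cong T_e[(p-n)d]=T_e[abc]$. This proves (i).

Now let $e=\gcd(n,c)$ and $B=A$. For an interval $I$, let $\U_I$ be the additive closure of the objects $E_x\boxtimes X$ of degree $0$ with $x\in\Dyck_e$ and $x_1\in I$. The set $\Dyck_e$ is invariant under translation by $n$ and by $p$. So \eqref{eq_nud} and Proposition \ref{prop_period} with $m=\pm1$ give
\begin{equation}\label{eq_shifts}
\nu_d^{-1}\U_I=\U_{I+n},\qquad\U_I[d]=\U_{I+p}.
\end{equation}
We have $\add B=\U_{[0,n)}$. Thus $\U_d(B)=\U_\Z$ and
\[
\add DB=\nu_d\,\U_{[0,n)}[d]=\U_{[c,p)}.
\]
The interval $[c,p)$ has length $n$. For each $x_1\in[0,n)$ there is therefore $j\geq0$ with $x_1+jn\in[c,p)$. By Theorem \ref{thm_criterion}, $B$ is $d$-representation finite. Since $\Ext^i_B(DB,B)=0$ for $0<i<d$, its global dimension is $0$ or $d$. It is not $0$, because $\nu^pB\cong B[abc]$ and $B\neq0$. This proves (ii).

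By Proposition \ref{prop_pure}, $\U_{[0,p)}\subset\modn B$. By \eqref{eq_shifts}, every other indecomposable object of $\U_\Z$ is a nonzero shift of an object of $\U_{[0,p)}$. So $\U_{[0,p)}$ is the $d$-cluster tilting subcategory of $\modn B$. Proposition \ref{prop_pure} and Lemma \ref{lem_cartan} show that the objects $E_x\boxtimes X$ in it are indecomposable and pairwise non-isomorphic. This gives the description of the projective and the injective summands. If $c\leq n$, then $[0,p)=[0,n)\cup[c,p)$. If $c>n$, then the summands with $x=o+n$ are neither projective nor injective. This proves (iii).
\end{proof}

\section{Triality}

\subsection{Adding a block}
We now take the Verlinde category itself as coefficients, and we vary $n$ while $p$ stays fixed. The case $n=p$ is the level $0$. Here the simple objects of $\Ver_p$ are the powers of $\det$, and $\Lambda^jV$ is negligible for $0<j<p$. We denote the unit object by $\mathbf{1}$.

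Let $p=n+c$ with $n,c\geq1$, and let $Q\subset G_p$ be either $P_{n,c}$ or $P_{c,n}$. Inflation along $Q\to G_n$ makes $\D(Q,\Ver_p)$ a left $\D^b(G_n)$-module.

\begin{Prop}\label{prop_levelzero}
There is a degree preserving equivalence $\D^b(\Ver_n)\simeq\D(Q,\Ver_p)$ of left $\D^b(G_n)$-modules.
\end{Prop}
\begin{proof}
Consider the functor $\Theta:\Tilt G_n\to\D(Q,\Ver_p)$ given by $T\mapsto T\boxtimes\mathbf{1}$. It commutes with the action of $\Tilt G_n$, and it kills the negligible modules by Proposition \ref{prop_levi}(i).

Let $\gamma\in C_n$. The weight $(\gamma,0^c)$ or $(0^c,\gamma)$ is linked to $0$ for $G_p$ exactly if $\gamma$ is linked to $0$ for $G_n$, that is, if $\gamma=0$. By Theorem \ref{thm_bwb}, $\RHom(\mathbf{1},\Gamma(L(\gamma)))$ is thus $k$ for $\gamma=0$ and zero otherwise. For $\lambda,\mu\in C_n$, the multiplicity of $L(0)$ as a summand of $L(\lambda)^\vee\otimes L(\mu)$ is $\delta_{\lambda\mu}$. So \eqref{eq_hom} gives
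\begin{equation}\label{eq_orth}
\RHom(\Theta L(\lambda),\Theta L(\mu))\cong k^{\delta_{\lambda\mu}}.
\end{equation}

Next we apply Lemma \ref{lem_generators} with $G'=G_n$ and $\mathcal{X}=\add\mathbf{1}$. This is possible because $\Lambda^jV$ and its dual vanish in $\Ver_p$ for $1\leq j\leq c$. The subcategory generated by the image of $\Theta$ therefore contains $E\boxtimes\mathbf{1}$ for all $E\in\D^b(Q)$. Since $E\boxtimes\det^j\cong(E\otimes\det^j)\boxtimes\mathbf{1}$, it is all of $\D(Q,\Ver_p)$.

Let $\mathcal{H}$ be the full dg subcategory on the image of $\Theta$. It is stable under $\Tilt G_n$, and by \eqref{eq_orth} its morphism complexes have cohomology only in degree $0$. So $\mathcal{H}$, the action on it and the module functor $\Theta$ are given by ordinary linear categories and functors. By \eqref{eq_orth} again, $\Theta$ induces an equivalence $\Ver_n\to\mathcal{H}$ of module categories over $\Tilt G_n$. The inclusion $\mathcal{H}\to\D(Q,\Ver_p)$ is a Morita equivalence. By (G4), so is the monoidal functor $\Tilt G_n\to\D^b(G_n)$, and the claim follows.
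\end{proof}

\begin{Thm}\label{thm_addblock}
Let $(a_1,\dots,a_r)$ be a composition of $n=p-c$. There are degree preserving equivalences
\[
\D(P_{c,a_1,\dots,a_r},\Ver_p)\simeq\D(P_{a_1,\dots,a_r},\Ver_n)\simeq\D(P_{a_1,\dots,a_r,c},\Ver_p).
\]
\end{Thm}
\begin{proof}
Let $P=P_{a_1,\dots,a_r}\subset G_n$, and let $\widetilde P$ be its preimage under $Q\to G_n$. For the two choices of $Q$, this is $P_{c,a_1,\dots,a_r}$ or $P_{a_1,\dots,a_r,c}$. Inflation and restriction define a functor of right $\D^b(Q)$-modules
\[
\Phi:\D^b(P)\otimes_{\D^b(G_n)}\D^b(Q)\to\D^b(\widetilde P),\qquad E\boxtimes M\mapsto E\otimes M.
\]
By Lemma \ref{lem_basechange} and the tensor identity, its effect on morphisms from $E\boxtimes M$ to $F\boxtimes M'$ is the map
\[
\RHom_Q\big(M,\ind_P^{G_n}(E^\vee\otimes F)\otimes M'\big)\to\RHom_Q\big(M,\ind_{\widetilde P}^Q(E^\vee\otimes F)\otimes M'\big)
\]
induced by the canonical map in (G1). So $\Phi$ is fully faithful. Every simple $\widetilde P$-module is the tensor product of a simple $P$-module and a simple $G_c$-module. Hence $\Phi$ is an equivalence.

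Associativity of the relative tensor product and Proposition \ref{prop_levelzero} now give
\begin{align*}
\D(\widetilde P,\Ver_p)&\simeq\D^b(P)\otimes_{\D^b(G_n)}\D(Q,\Ver_p)\\
&\simeq\D^b(P)\otimes_{\D^b(G_n)}\D^b(\Ver_n)=\D(P,\Ver_n).\qedhere
\end{align*}
\end{proof}

\subsection{Derived equivalences}
Recall that $K(a,b;c)$ and $B(a,b;c)$ are the algebras of Theorem \ref{thm_main} for $\N=\Ver_{a+b}$ and $p=a+b+c$.

\begin{Thm}\label{thm_triality}
The derived equivalence class of $K(a,b;c)$ is invariant under all permutations of $a,b,c$. If $\gcd(a,b,c)=1$, then $K(a,b;c)$ has $\frac{(a+b+c-1)!}{a!\,b!\,c!}$ simple modules.
\end{Thm}
\begin{proof}
Applying Theorem \ref{thm_addblock} twice, we obtain
\[
\D(P_{a,b},\Ver_{a+b})_0\simeq\D(P_{a,b,c},\Ver_p)_0\simeq\D(P_{b,c},\Ver_{b+c})_0.
\]
By Theorem \ref{thm_main}(i), $K(a,b;c)$ and $K(b,c;a)$ are derived equivalent. The diagram automorphism of $G_{a+b}$, which acts on weights by $-w_0$, is a Hopf algebra automorphism. It exchanges $P_{a,b}$ and $P_{b,a}$, preserves tilting and negligible modules, and reverses degrees. So $K(a,b;c)$ and $K(b,a;c)$ are derived equivalent as well. These two permutations generate the symmetric group.

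For the count, put $n=a+b$. Let $v_m$ be the number of $\lambda\in C_n$ of degree $m$, and let $r_m$ be the rank of the Grothendieck group of $\D(P_{a,b},\Ver_n)_m$. Theorem \ref{thm_main}(i), applied after shifting the grading of $\Ver_n$, gives $r_m=\sum_{x\in W_n}v_{m-|\alpha(x)|}$. The bijections
\[
\lambda\mapsto\lambda+(1,\dots,1),\qquad\lambda\mapsto(\lambda_n+c+1,\lambda_1+1,\dots,\lambda_{n-1}+1)
\]
of $C_n$ show that $v_m$, and hence $r_m$, has periods $n$ and $p$. The action of $E_{o+1}$ shows that $r_m$ also has period $a$. If $\gcd(a,b,c)=1$, then $r_m$ is therefore constant. Since $v_0+\dots+v_{n-1}=\binom{p-1}{n-1}$, we get
\[
r_0=\frac1n\binom na\binom{p-1}{n-1}=\frac{(p-1)!}{a!\,b!\,c!}.\qedhere
\]
\end{proof}

\begin{Cor}\label{cor_three}
Let $a,b,c$ be pairwise coprime. The following statements hold.
\begin{itemize}
\item[(i)] $B(a,b;c)$, $B(b,c;a)$ and $B(c,a;b)$ are derived equivalent. They have $\frac{(a+b+c-1)!}{a!\,b!\,c!}$ simple modules and are twisted $\frac{abc}{a+b+c}$-Calabi-Yau.
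\item[(ii)] They are $ab$-, $bc$- and $ca$-representation finite, respectively. So their common derived category has a $d\Z$-cluster tilting subcategory for each $d\in\{ab,bc,ca\}$.
\end{itemize}
\end{Cor}
\begin{proof}
Condition \eqref{eq_cond} holds for every ordering of $a,b,c$. Combine Theorems \ref{thm_main}, \ref{thm_triality} and \ref{thm_criterion}.
\end{proof}

\begin{Eg}
The algebra $B(2,3;2)$ has $30$ simple modules. It is $2$-subhomogeneous $6$-representation finite and twisted $\frac{12}{7}$-Calabi-Yau. The higher Auslander algebras of type $\mathbb{A}$ with $30$ simple modules have Calabi-Yau dimension $\frac{29}{31}$, so it is derived equivalent to none of them.

The triple $(2,3,5)$ gives three derived equivalent algebras with $252$ simple modules. They are twisted $\frac{30}{10}$-Calabi-Yau, and they are $6$-, $10$- and $15$-representation finite.
\end{Eg}

\end{document}
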